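\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Directed graphs without rainbow tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown and Harary proved that a directed graph with more than $2t_{r-1}(n)$ edges contains every tournament on $r$ vertices, where $t_{r-1}(n)$ is the Tur\'an number. The rainbow version of this statement, with $\binom r2$ directed graphs on a common vertex set, is false for both triangles. We show that it is true, with the same exact bound, for every sufficiently large tournament. In fact, only the \emph{average} number of edges in a color has to exceed the bound, provided that each color has density at least $C\sqrt{(\log r)/r}$. This threshold is optimal up to the absolute constant $C$, already for undirected graphs.
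\end{abstract}

\section{Introduction}

Tur\'an's theorem says that an $n$-vertex graph without $K_r$ has at most $t_{r-1}(n)$ edges, the number of edges of the balanced complete $(r-1)$-partite graph. Replacing each edge of that graph by two opposite edges gives the \emph{doubled Tur\'an graph}, which contains no tournament on $r$ vertices. Brown and Harary~\cite{BH} proved that any directed graph with more edges contains all such tournaments.

In the rainbow setting one is given several graphs $G_1,G_2,\ldots$ on the same vertices, regarded as colors, and looks for a copy of a fixed graph whose edges come from distinct colors. Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} showed that, for large $n$, the Tur\'an bound on the average size of a color forces a rainbow $K_r$ when there are at least $(r^2-1)/2$ colors. With exactly $\binom r2$ colors no nontrivial bound on the average can suffice, since one color may be empty and all the others complete. Some condition on each color is therefore needed.

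For $r=3$, Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal~\cite{ADGMS} found that the threshold for the number of edges in each color is about $0.2557n^2$, which exceeds Mantel's bound. They asked which triples of densities force a rainbow triangle, and what the threshold is for $K_r$ with $\binom r2$ colors. The first question was settled by Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR}. The second is listed as open for $r\ge4$ in~\cite{IKLS,SWW}; see also~\cite{Fetal} for $K_4$ and~\cite{AGPR} for a recent account of the area.

Babi\'nski, Grzesik and Prorok~\cite{BGP} solved the directed problem for triangles. With three colors the thresholds are asymptotically $\frac59n^2$ for the directed triangle and $\frac{52-4\sqrt7}{81}n^2$ for the transitive one. Thus the Brown--Harary bound fails for both, and the answer depends on the tournament. Directed stars were treated in~\cite{GGPP}.

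We solve the problem for all large tournaments, under a much weaker hypothesis than the Tur\'an bound in every color. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\ge3$, $h=\binom r2$ and $n\ge r^5$. Let $G_1,\ldots,G_h$ be directed graphs on the same $n$ vertices such that
\[
\sum_{i=1}^h e(G_i)\ge 2h\,t_{r-1}(n)
\qquad\text{and}\qquad
e(G_i)\ge C\sqrt{\frac{\log r}{r}}\;n^2\quad\text{for every } i .
\]
Then either all $G_i$ are the same doubled Tur\'an graph, or there is a rainbow copy of every tournament on $r$ vertices.
\end{theorem}

The first inequality is clearly best possible. The second cannot be substantially weakened either. Take about $\log_2r$ small independent sets, split each into two halves, and for each way of choosing one half from every set create a color whose edges all meet the chosen halves. A tournament has at most one vertex in each independent set, so it misses one of these colors. All the remaining colors can be almost complete.

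\begin{theorem}\label{thm:sharp}
Let $r$ be sufficiently large, $h=\binom r2$ and $n\ge r^5$. There are directed graphs $G_1,\ldots,G_h$ on the same $n$ vertices, each obtained by doubling an undirected graph, that contain no rainbow tournament on $r$ vertices and satisfy
\[
\sum_{i=1}^h e(G_i)> 2h\,t_{r-1}(n)
\qquad\text{and}\qquad
e(G_i)\ge \frac13\sqrt{\frac{\log r}{r}}\;n^2\quad\text{for every } i .
\]
\end{theorem}

Theorem~\ref{thm:main} gives exact rainbow Tur\'an numbers. Part (b) below answers the second question of~\cite{ADGMS} for large $r$.

\begin{corollary}\label{cor:exact}
Let $r$ be sufficiently large and $n\ge r^5$. On a common set of $n$ vertices:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item any $\binom r2$ directed graphs, each with more than $2t_{r-1}(n)$ edges, contain a rainbow copy of every tournament on $r$ vertices;
\item any $\binom r2$ graphs, each with more than $t_{r-1}(n)$ edges, contain a rainbow $K_r$;
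\item any $r(r-1)$ directed graphs, each with more than $\binom n2+t_{r-1}(n)$ edges, contain a rainbow complete directed graph on $r$ vertices.
\end{enumerate}
All three bounds are best possible. With $t_{r-1}(n)$ replaced by $\frac{r-2}{2(r-1)}n^2$, parts \textup{(a)} and \textup{(b)} hold for every $n$.
\end{corollary}

Our constant $C$ is very large, and the second condition of Theorem~\ref{thm:main} can hold only when $r>C^2$. In particular, this paper does not settle the problem for small $r\ge4$.

The proof distinguishes two cases according to the number of pairs of vertices that carry some, but not all, of the possible colored edges. If there are few, a packing argument gives the exact bound. If there are many, they provide a small surplus over the Tur\'an density. We then choose part of the tournament at random, so that every color occurs on it many times, and use the surplus to complete it deterministically. The random choice builds on the ordering argument of Caro~\cite{Caro} and Wei~\cite{Wei}. The completion starts from the quadratic optimization of Motzkin and Straus~\cite{MS}, which was adapted to directed graphs in~\cite{BES}. For related uncolored results on sets that contain every tournament, see~\cite{BH,CDMT}.

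Section~\ref{sec:notation} fixes the notation. The first case is treated in Section~\ref{sec:few}. Section~\ref{sec:thin} contains the completion lemma, and Section~\ref{sec:many} treats the second case. Theorem~\ref{thm:sharp} and Corollary~\ref{cor:exact} are proved in Section~\ref{sec:sharp}.

\section{Notation and Preliminaries}\label{sec:notation}

Directed graphs have no loops or repeated edges, but may have two opposite edges. Throughout,
\[
q=r-1,\qquad h=\binom r2,\qquad \delta=C\sqrt{\frac{\log r}{r}},
\]
and $T$ is a fixed tournament on $r$ vertices. The hypothesis of Theorem~\ref{thm:main} forces $\delta<1$ and hence $r>C^2$. So we may assume that both $C$ and $r$ exceed any given absolute constant.

Let $G=(G_1,\ldots,G_h)$ be a sequence of directed graphs on a set $V$ of $n$ vertices. We call any ordered pair $uv$ an \emph{edge}, and write $\mu(uv)$ for the number of colors $i$ with $uv\in E(G_i)$. This number may be zero. Define the \emph{deficiency}
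\[
a(u,v)=1-\frac{\mu(uv)+\mu(vu)}{2h},
\]
so that $a(v,v)=1$. A pair is \emph{full} if its deficiency is $0$, \emph{empty} if it is $1$, and \emph{partial} otherwise. For a symmetric function $f$ we write $f(U,W)=\sum_{u\in U,\,w\in W}f(u,w)$, $f(v,W)=f(\{v\},W)$ and $f(U)=f(U,U)$.

Let $\tau(n)=n^2-2t_q(n)$. This is the sum of the squares of the part sizes of the Tur\'an graph, so
\begin{equation}\label{eq:tau}
\begin{gathered}
\frac{n^2}{q}\le\tau(n)\le\frac{n^2}{q}+\frac q4,\qquad
\tau(n)-\tau(n-1)\le\frac{2n}{q}+1,\\
\tau(mq+w)=m^2q+2mw+\tau(w).
\end{gathered}
\end{equation}
Since $\sum_ie(G_i)=h(n^2-a(V))$, the first condition of Theorem~\ref{thm:main} says that $a(V)\le\tau(n)$.

A \emph{placement} of $T$ on an $r$-set is a bijection between that set and $V(T)$. It \emph{uses} the $h$ edges corresponding to the edges of $T$. By Hall's theorem, a set of edges can be given distinct colors unless it has a subset $E$ on which fewer than $|E|$ colors occur in total.

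We need the following forms of Chernoff's bound. If $Y$ is a sum of independent random variables with values in $[0,z]$, then
\begin{equation}\label{eq:chernoff}
\PP(Y\ge x)\le\exp\Big(\frac{2\EE Y-x}{z}\Big)
\qquad\text{and}\qquad
\PP\Big(Y\le\frac{\EE Y}{2}\Big)\le\exp\Big(-\frac{\EE Y}{8z}\Big).
\end{equation}
By Hoeffding's comparison theorem~\cite[Theorem~4]{Hoe}, these also hold when $Y$ is the total weight of a uniformly random subset of given size from a set with weights in $[0,z]$.

\section{Rainbow tournaments and few partial pairs}\label{sec:few}

The next theorem is the first half of Theorem~\ref{thm:main}. It needs no assumption on individual colors.

\begin{theorem}\label{thm:few}
Let $r$ be sufficiently large and $n\ge r^5$. Suppose that $a(V)\le\tau(n)$, that at most $q^{-5}n^2$ ordered pairs are partial, and that $G$ has no rainbow $T$. Then all $G_i$ are the same doubled Tur\'an graph.
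\end{theorem}

\begin{proof}
A \emph{full clique} is a set of $q$ vertices any two of which form a full pair. We first describe how other vertices attach to one.

\begin{claim}\label{cla:attach}
If $S$ is a full clique, then $a(v,S)\ge1$ for every $v\in V$. If $v\notin S$ and $a(v,S)<1.05$, then $v$ forms an empty pair with some vertex of $S$.
\end{claim}

\begin{proof}
For $v\in S$ we have $a(v,S)=1$, so let $v\notin S$. Place $T$ on $S\cup\{v\}$ uniformly at random, and let $Y$ be the sum of $h-\mu(e)$ over the $q$ used edges $e$ at $v$. Each edge between $v$ and $S$ is used with probability $1/2$, so $\EE Y=h\,a(v,S)$.

The used edges at $v$ cannot be given distinct colors, since the remaining colors could then be put on the edges inside $S$. Hence some $k$ of them carry at most $k-1$ colors together, and $Y\ge k(h-k+1)$. Thus $Y\ge h$ always, which proves the first statement. Moreover, $Y\ge2(h-1)$ if every used edge has a color.

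Suppose that $a(v,S)<1.05$ and that $v$ forms no empty pair with $S$. Then at most two edges between $v$ and $S$ have no color, and they lie on different pairs. At least half of the triples of $T$ are transitive, because this is so in every tournament on four vertices. Any prescribed directions of two sides of a triangle occur in at least one of its six transitive orientations. So with probability at least $1/12$ no colorless edge is used. This gives $a(v,S)\ge\frac{11}{12}+\frac1{12}(2-\frac2h)>1.05$, a contradiction.
\end{proof}

\begin{claim}\label{cla:pigeon}
Let $S$ be a full clique. Among any $r$ vertices $v\notin S$ with $a(v,S)<1.05$, some two form an empty pair.
\end{claim}

\begin{proof}
By Claim~\ref{cla:attach}, two of them, $u$ and $v$, form empty pairs with the same vertex $s\in S$. Every edge between $\{u,v\}$ and $S\setminus\{s\}$ then has more than $0.9h$ colors. If an edge between $u$ and $v$ has a color, place $T$ on $(S\setminus\{s\})\cup\{u,v\}$ so that this edge is used. Color it first, then the other $2(q-1)$ edges at $u$ and $v$, and finally the edges inside $S$. Since $2q-1\le0.9h$, this produces a rainbow $T$.
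\end{proof}

Take a maximal family of disjoint full cliques. Let $m$ be their number and $Z$ their union, and put $W=V\setminus Z$ and $w=|W|$. Claim~\ref{cla:attach} gives $a(Z)\ge m^2q$ and $a(Z,W)\ge mw$, so $a(W)\le\tau(w)$ by~\eqref{eq:tau}. On the other hand, the full pairs in $W$ form a $K_q$-free graph, so Tur\'an's theorem gives $a(W)\ge w^2/(q-1)-q^{-5}n^2$. Comparing the two bounds yields
\[
w\le2q^{-3/2}n\qquad\text{and hence}\qquad m\ge\frac{n}{2q}.
\]

Let $P$ be the set of $v\in W$ with $a(v,Z)\ge(1+\frac1{20r})m$, and let $p=|P|$. Consider any $r$ vertices of $W\setminus P$. The nonnegative numbers $a(v,S)-1$, taken over these vertices $v$ and the $m$ chosen cliques $S$, have sum less than $m/20$. So one clique satisfies $a(v,S)<1.05$ for all $r$ vertices. By Claim~\ref{cla:pigeon}, the nonempty pairs in $W\setminus P$ therefore form a $K_r$-free graph, and $a(W)\ge\tau(w-p)$. Using~\eqref{eq:tau},
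\[
a(V)\ge m^2q+2mw+\frac{pm}{10r}+\tau(w-p)\ge\tau(n)+p\Big(\frac{m}{10r}-\frac{2w}{q}-1\Big).
\]
The last bracket is positive. Hence $p=0$ and equality holds throughout.

In particular, $a(v,S)=1$ for every vertex $v$ and every chosen clique $S$. By Claim~\ref{cla:attach}, no partial pair meets $Z$. Also, $a(W)=\tau(w)$ and $W$ has at most $t_q(w)$ nonempty pairs, so all of them are full. Thus every $G_i$ is the doubling of the same $K_r$-free graph with $t_q(n)$ edges, which must be the Tur\'an graph.
\end{proof}

\section{Vertex sets with few thin edges}\label{sec:thin}

An edge $uv$ is \emph{thin} if $\mu(uv)\le h/100$. A pair $\{u,v\}$ is \emph{good}, \emph{single} or \emph{blocked} if, respectively, none, one or both of $uv$ and $vu$ are thin. The pair $\{v,v\}$ counts as blocked. Two vertices are \emph{neighbors} if their pair is not good. Let $\Gamma(v)$ be the set of neighbors of $v$, and let $B(v)$ be the set of vertices forming a blocked pair with $v$. Both sets contain $v$.

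Put $j(u,v)=\max\{\mu(uv),\mu(vu)\}$ and
\[
A(u,v)=\begin{cases}
0&\text{if $\{u,v\}$ is good,}\\
7/15&\text{if $\{u,v\}$ is single,}\\
1-2j(u,v)/h&\text{if $\{u,v\}$ is blocked.}
\end{cases}
\]
Blocked pairs have $A\ge0.98$. The point of the definition is that $A$ is strictly smaller than $a$ on every partial pair, and yet still controls the existence of tournaments.

Orient each pair of distinct neighbors along the edge with more colors, breaking ties arbitrarily. For $R\subseteq V$, let $H[R]$ be the resulting oriented graph on $R$.

\begin{lemma}\label{lem:complete}
Let $r$ be sufficiently large and $1\le s\le r$. Suppose that a set $U\subseteq V$ has nonnegative weights $y_v$ with
\begin{equation}\label{eq:quad}
2\sum_{v\in U}y_v-\sum_{u,v\in U}A(u,v)y_uy_v>s-1 .
\end{equation}
Then there is a set $R\subseteq U$ of $s$ vertices such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
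\item $H[R]$ is acyclic and each of its components has at most five vertices;
\item if $R$ contains $p$ blocked pairs of distinct vertices, then each of them has $j(u,v)\ge p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties pass to subsets, so it is enough to find such a set with at least $s$ vertices. Choose $y\ge0$ maximizing the left side of~\eqref{eq:quad}, and replace $U$ by the support of $y$. Write $y(W)=\sum_{v\in W\cap U}y_v$. At the maximum,
\begin{equation}\label{eq:regular}
\sum_{u\in U}A(v,u)y_u=1\qquad\text{for every } v\in U .
\end{equation}
Consequently $y(U)>s-1$, and $y(\Gamma(v))\le15/7<3$ for every $v\in U$.

Call a subset of $U$ \emph{simple} if it has no blocked pair of distinct vertices and its single pairs form a matching. Choose a simple set $Q$ that is as large as possible; subject to that, has as few single pairs as possible; and subject to that, maximizes $\sum_{u\in Q}y(B(u))$. We may assume that $|Q|<s$. A vertex of $Q$ is \emph{matched} if it lies in a single pair of $Q$.

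\begin{claim}\label{cla:one}
Every $v\in U\setminus Q$ has a neighbor in $Q$. If it has exactly one, say $u$, then $u$ is unmatched and $\{u,v\}$ is blocked.
\end{claim}

\begin{proof}
The first statement follows from the maximality of $|Q|$. If $u$ were matched, replacing $u$ by $v$ would reduce the number of single pairs. If $u$ were unmatched and $\{u,v\}$ single, we could add $v$ to $Q$.
\end{proof}

Summing~\eqref{eq:regular} over $Q$ gives
\begin{equation}\label{eq:balance}
y(U)-|Q|=\sum_{v\in U}y_v\big(1-A(v,Q)\big).
\end{equation}
By Claim~\ref{cla:one}, a vertex $v$ with $A(v,Q)<1$ lies outside $Q$ and has one of two types.
\begin{itemize}[itemsep=0pt]
\item \emph{Type 1:} it has exactly one neighbor $u\in Q$, which is unmatched, and $\{u,v\}$ is blocked. Here $1-A(v,Q)=2j_v/h\le1/50$, where $j_v=j(u,v)\ge1$.
\item \emph{Type 2:} it has exactly two neighbors in $Q$, and both pairs are single. Here $1-A(v,Q)=1/15$.
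\end{itemize}

Now suppose that $v\in U$ lies in $B(u)$ for exactly $i\ge1$ matched vertices $u$. Then $A(v,Q)\ge1+0.4i$. For $i\ge2$ this holds because $0.98i\ge1+0.4i$. For $i=1$ it holds because $v$ has a second neighbor in $Q$, by Claim~\ref{cla:one} or because $v$ is itself matched. So the negative terms of~\eqref{eq:balance} have total absolute value at least
\begin{equation}\label{eq:surplus}
0.4\sum_{u\text{ matched}}y(B(u)).
\end{equation}

We enlarge $Q$ by a sequence of moves. Call a vertex of type~2 \emph{cyclic} if it forms a directed triangle with its two neighbors in $Q$. Start with a \emph{pool} consisting of all vertices of types 1 and 2. The moves take their new vertices from the pool:
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item add a vertex of type 2 that is not cyclic;
\item take distinct cyclic vertices $v,v'$ with the same neighbors $u,u'\in Q$, where $u'\to u$ and $\{v,v'\}$ is not blocked; add $v$ and $v'$ and delete $u'$;
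\item add a vertex $v$ of type 1 with $j_v$ as large as possible.
\end{enumerate}
A move \emph{involves} its new vertices and all vertices of the components of $H[Q]$ in which they have neighbors. These are at most five vertices. After each move, remove all their neighbors from the pool. This removes the new vertices themselves, and removes weight less than $15$ in total.

By this rule, different moves involve disjoint sets with no neighboring pairs between them. Each move increases the size of the set by one and creates one component with at most five vertices. This component is acyclic: in (M1) it is a tree or a transitive triangle, in (M2) it has three vertices and $u$ is a source, and in (M3) it is an edge. Only (M3) creates a blocked pair.

In the first stage, perform (M1) and (M2) as long as possible, say $k$ times. In the second stage, perform (M3) as long as possible, and let $j_1\ge\dots\ge j_\ell\ge1$ be the values $j_v$ of the added vertices. Note that $\ell\le|Q|<r$.

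\begin{claim}\label{cla:gain}
We have $y(U)-|Q|\le k+\frac{30}{h}(j_1+\dots+j_\ell)$.
\end{claim}

\begin{proof}
We bound the positive terms of~\eqref{eq:balance}. The vertices removed from the pool in the first stage contribute at most $15k\cdot\frac1{15}=k$. All remaining vertices of type~1 are removed in the second stage, and those removed at its $i$th move contribute at most $15\cdot2j_i/h$.

The vertices of type~2 that remain after the first stage are cyclic. Those with a given matched pair $u,u'$ of neighbors form a set $Z$ in which all pairs are blocked. For $v\in Z$, replacing $u$ by $v$ in $Q$ gives a simple set with the same size and the same number of single pairs. The choice of $Q$ therefore gives $y(Z)\le y(B(v))\le y(B(u))$. So the total contribution of these sets $Z$ is at most~\eqref{eq:surplus}, and it is cancelled by the negative terms.
\end{proof}

Let $p$ be the largest index with $j_p\ge p$, or $p=0$ if $\ell=0$. We have $j_i\le h/100$ for all $i$, and $j_i\le p$ for $i>p$. Hence
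\[
\frac{30}{h}(j_1+\dots+j_\ell)\le30p\Big(\frac1{100}+\frac rh\Big)\le p .
\]
Perform the first stage and only the first $p$ moves of the second. The resulting set satisfies (i) and (ii). By Claim~\ref{cla:gain}, its size is $|Q|+k+p\ge y(U)>s-1$.
\end{proof}

\section{Rainbow tournaments and many partial pairs}\label{sec:many}

Together with Theorem~\ref{thm:few}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:many}
Let $C$ be sufficiently large and $n\ge r^5$. Suppose that $a(V)\le\tau(n)$, that more than $q^{-5}n^2$ ordered pairs are partial, and that $e(G_i)\ge\delta n^2$ for every $i$. Then $G$ contains a rainbow $T$.
\end{theorem}

\begin{proof}
Suppose that it does not. We pass to a sample of bounded size, choose in it a random set $X$ on which every color is well represented, and extend $X$ to $r$ vertices using Lemma~\ref{lem:complete}.

Define $b(u,v)=0$ on good pairs and
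\[
b(u,v)=\tfrac{49}{50}A(u,v)+\tfrac1{50}
\]
on all other pairs. Thus $0.47\le b\le0.478$ on single pairs, and $b=1-1.96j(u,v)/h\ge0.98$ on blocked pairs.

\begin{claim}\label{cla:sample}
There is a sequence $G'=(G'_1,\ldots,G'_h)$ on a set $V'$ of $N=q^{20}$ vertices, with no rainbow $T$, in which
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $b(V')\le\big(q^{-1}-\frac14q^{-7}\big)N^2$;
\item $e(G'_i)\ge\delta N^2/2$ for every $i$;
\item in every $r$-set with no empty pair of distinct vertices, the deficiencies of the $h$ pairs sum to at most $2100\,r\log r$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $N$ vertices of $V$ independently and uniformly. Regard them as distinct vertices, and let each edge inherit its colors. Two copies of the same vertex form an empty pair, so no rainbow $T$ is created. Now make each pair $\{u,v\}$ empty with probability $a(u,v)/100$, independently.

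For a given pair, the expected value of $b$ after this erasure is at most $a$. If the pair is partial, it is at most $a-1/(3h)$:
\begin{itemize}[itemsep=0pt]
\item for a good pair it equals $a/100$, and $a\ge1/(2h)$;
\item for a single pair it is at most $0.488$, and $a\ge0.495$;
\item for a blocked pair it is at most $1-1.94j/h$, while $a\ge1-j/h$ and $j\ge1$.
\end{itemize}
Since $a(V)/n^2\le q^{-1}+q^{-9}$ and $3h\le2q^2$, we obtain
\[
\frac{\EE\, b(V')}{N^2}\le q^{-1}+q^{-9}-\frac12q^{-7}+\frac1N
\qquad\text{and}\qquad
\frac{\EE\, e(G_i')}{N^2}\ge\delta-\frac1q .
\]
Each of the $h+1$ random variables $b(V')/N^2$ and $e(G'_i)/N^2$ has variance at most $4/N$, because terms on disjoint pairs are independent. By Chebyshev's inequality, all of them are within $q^{-8}$ of their means with probability at least $1-4(h+1)q^{-4}$. This gives (a) and (b).

Finally, consider an $r$-set whose deficiencies sum to more than $2100\,r\log r$ before the erasure. It escapes all erasures with probability at most $\exp(-21r\log r)$. There are at most $N^r\le\exp(20r\log r)$ such sets, so (c) fails with probability at most $r^{-r}$.
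\end{proof}

From now on we work in $G'$ and omit the primes. Put
\[
D(v)=\max\Big\{\frac{|\Gamma(v)|}{N},\frac5q\Big\},\qquad
L=\Big\{v:D(v)=\frac5q\Big\},\qquad
V_0=\Big\{v:D(v)\le\frac{64}{\delta q}\Big\}.
\]
Then $L\subseteq V_0$. Since $b\ge0.47$ on neighboring pairs, Claim~\ref{cla:sample}(a) shows that the average of $D$ is at most $8/q$. For $v\in V_0$ let
\[
z_v=50D(v)\qquad\text{and}\qquad\pi_v=\frac1{Nz_v}.
\]
All $z_v$ are at most $z=3200/(\delta q)$, and
\begin{equation}\label{eq:log}
\frac{\delta}{z}\ge\frac{C^2}{6400}\log r .
\end{equation}

Order $V_0$ by nonincreasing $D$, breaking ties uniformly at random, so that $L$ comes last. Independently of this order, \emph{mark} each $v\in V_0$ with probability $\pi_v$, independently. Let $X$ be the set of marked vertices with no earlier marked neighbor. Let $U$ be the set of vertices of $L$ with no marked neighbor. Then $X$ and $U$ are disjoint, and every pair of distinct vertices of $X\cup U$ that meets $X$ is good. Set
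\[
y_v=\frac1{A(v,L)}\quad(v\in U)\qquad\text{and}\qquad\Phi=|X|+\sum_{v\in U}y_v .
\]
Since $A(v,v)=1$, we always have $\Phi\le N$.

\begin{claim}\label{cla:mean}
We have $\EE\Phi\ge q+\frac14q^{-5}$.
\end{claim}

\begin{proof}
Fix $v\in L$, and let $\ell=|\Gamma(v)\cap L|$ and $k=|\Gamma(v)\setminus L|$. Every vertex of $L$ is marked with probability $\pi=q/(250N)$, and every other vertex with smaller probability. Moreover, $\pi|\Gamma(v)|\le1/50$.

With probability at least $1-k\pi$, no vertex of $\Gamma(v)\setminus L$ is marked. Condition on this event. With probability $\sigma=(1-\pi)^\ell\ge49/50$, no vertex of $\Gamma(v)\cap L$ is marked either, and then $v\in U$. Otherwise, by symmetry, $v$ is the first marked vertex of $\Gamma(v)\cap L$ with probability $1/\ell$, and then $v\in X$. Since $A(v,L)\le\ell$ and $1/x$ is convex, the conditional expected contribution of $v$ to $\Phi$ is
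\[
\frac{\sigma}{A(v,L)}+\frac{1-\sigma}{\ell}
\ge\frac{49}{50A(v,L)}+\frac1{50\ell}\ge\frac1{b(v,L)} .
\]
Next, $b(v,V)-b(v,L)\ge0.47k\ge k\pi\,b(v,V)$. So the unconditional expected contribution is at least
\[
\frac{1-k\pi}{b(v,L)}\ge\frac1{b(v,V)}\ge\frac{2q}{N}-\frac{q^2}{N^2}\,b(v,V).
\]
For $v\notin L$ the right side is negative, since then $b(v,V)\ge0.47\cdot5N/q$. We may therefore sum it over all $v\in V$. This gives $\EE\Phi\ge2q-q^2b(V)/N^2$, and Claim~\ref{cla:sample}(a) finishes the proof.
\end{proof}

The next claim says that $X$, weighted by $z_v$, captures a fixed share of any function that is not too small.

\begin{claim}\label{cla:spread}
Let $g\colon V_0\to[0,1]$ satisfy $\bar g:=\frac1N\sum_{v\in V_0}g(v)\ge\delta/8$. Then, with probability at least $1-r^{-60}$,
\[
\sum_{v\in X}g(v)z_v\ge\bar g/4 .
\]
\end{claim}

\begin{proof}
Fix the order. Call a vertex of $V_0$ \emph{available} if it has no earlier marked neighbor. Let $Y_1=\frac1N\sum_{v\text{ available}}g(v)$ and $Y_2=\sum_{v\in X}g(v)z_v$. Then $\bar g-Y_1\le Y$, where
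\[
Y=\sum_{w\text{ marked}}\ \frac1N\sum_{\substack{v\in\Gamma(w)\cap V_0\\ v\text{ later than }w}}g(v).
\]
This is a sum of independent variables, and the one indexed by $w$ is at most $D(w)\le z$. If $w$ is earlier than $v$, then $\pi_w\le\pi_v$, and also $\pi_v|\Gamma(v)|\le1/50$. Hence $\EE Y\le\bar g/50$. By~\eqref{eq:chernoff}, $\PP(Y_1<\bar g/2)\le\exp(-\bar g/(4z))$.

Now reveal the marks in order. The availability of $v$ is known before its mark is revealed. Since $\exp(-x)\le1-0.6x$ on $[0,1]$,
\[
1-\pi_v+\pi_v\exp\Big(-\frac{g(v)z_v}{z}\Big)\le\exp\Big(-\frac{0.6\,g(v)}{Nz}\Big).
\]
Applying this at each available vertex gives $\EE\exp\big((0.6Y_1-Y_2)/z\big)\le1$. By Markov's inequality,
\[
\PP\big(Y_1\ge\bar g/2\text{ and }Y_2<\bar g/4\big)\le\exp\big(-\bar g/(20z)\big).
\]
By~\eqref{eq:log}, the two failure probabilities sum to at most $r^{-60}$.
\end{proof}

We now specify the functions to which this is applied. Let $F_i$ consist of the edges $uv\in E(G_i)$ with $D(u)D(v)\le256/(\delta q^2)$. The average of $D(u)D(v)$ over ordered pairs is at most $64/q^2$. So Markov's inequality and Claim~\ref{cla:sample}(b) give $|F_i|\ge\delta N^2/4$. Since $D\ge5/q$, both ends of each $uv\in F_i$ lie in $V_0$, and
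\begin{equation}\label{eq:product}
z_uz_v\le\frac{2^{20}}{\delta q^2}.
\end{equation}
Let $d_i(v)$ be the out-degree of $v$ in $F_i$ divided by $N$, and let $W_i=\{v:d_i(v)\ge\delta/8\}$. Let $\mathcal F$ contain the following functions for each color $i$:
\begin{itemize}[itemsep=0pt]
\item the function equal to $d_i$ on $W_i$ and to $0$ elsewhere;
\item for each $v\in W_i$, the indicator of the out-neighborhood of $v$ in $F_i$.
\end{itemize}
Every $g\in\mathcal F$ has $\bar g\ge\delta/8$, and $|\mathcal F|\le h(N+1)\le r^{22}$.

The expected number of marked vertices is at most $q/250$, so $\PP(|X|\ge r)\le\exp(-r/2)$ by~\eqref{eq:chernoff}. Thus, outside an event of probability at most $r^{-30}$, we have $|X|<r$ and the inequality of Claim~\ref{cla:spread} holds for all $g\in\mathcal F$. The exceptional event contributes at most $Nr^{-30}<\frac14q^{-5}$ to $\EE\Phi$. By Claim~\ref{cla:mean}, we can therefore fix an outcome outside it with $\Phi>q$. In this outcome $|X|\ge\delta/(32z)\ge16$.

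Let $s=r-|X|$. Since $2y_uy_v\le y_u^2+y_v^2$,
\[
\sum_{u,v\in U}A(u,v)y_uy_v\le\sum_{u\in U}y_u^2A(u,U)\le\sum_{u\in U}y_u .
\]
So the left side of~\eqref{eq:quad} is at least $\Phi-|X|>s-1$. Let $R\subseteq U$ be the set given by Lemma~\ref{lem:complete}, and let $p$ be the number of blocked pairs of distinct vertices in $R$.

\begin{claim}\label{cla:place}
There is a placement of $T$ on $X\cup R$ that uses every edge of $H[R]$ and, for each color, at least $10^6r\log r$ edges carrying that color.
\end{claim}

\begin{proof}
Every tournament on $16$ vertices contains a transitive tournament on five vertices, and hence every acyclic oriented graph on at most five vertices. Since $|X|\ge16$, we can embed the components of $H[R]$ into $T$ one at a time, disjointly. Let $T'$ be the tournament on the $k=|X|$ vertices left over.

Let $P_0$ be the set of vertices with out-degree at least $k/4$ in $T'$. Any $m$ vertices of a tournament include one of out-degree at least $(m-1)/2$, so $|P_0|\ge k/4$. Let $\mathcal P$ consist of $P_0$ and the out-neighborhoods in $T'$ of the vertices of $P_0$. This is a family of at most $r$ sets, each of size at least $k/4$.

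Map $X$ to $V(T')$ by a uniformly random bijection $\varphi$. For $g\in\mathcal F$, the weights $g(v)z_v$ on $X$ lie in $[0,z]$ and have sum at least $\bar g/4\ge\delta/32$. By~\eqref{eq:chernoff} and~\eqref{eq:log}, for each $P\in\mathcal P$ the inequality
\begin{equation}\label{eq:land}
\sum_{v\in X,\ \varphi(v)\in P}g(v)z_v\ge\frac{\bar g}{32}
\end{equation}
fails with probability at most $\exp(-\delta/(1024z))\le r^{-60}$. Fix $\varphi$ for which~\eqref{eq:land} holds for all $g\in\mathcal F$ and $P\in\mathcal P$.

Consider a color $i$ and a vertex $v\in X\cap W_i$ with $\varphi(v)\in P_0$. Apply~\eqref{eq:land} to the indicator of the out-neighborhood of $v$ in $F_i$ and to the out-neighborhood of $\varphi(v)$ in $T'$. It shows that the sum of $z_u$ over the used edges $vu\in F_i$ with $u\in X$ is at least $d_i(v)/32$. Now apply~\eqref{eq:land} to the restriction of $d_i$ to $W_i$ and to $P_0$. This gives
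\[
\sum_{\substack{vu\in F_i\text{ used}\\ u,v\in X}}z_vz_u\ \ge\ \frac1{32}\sum_{\substack{v\in X\cap W_i\\ \varphi(v)\in P_0}}d_i(v)z_v\ \ge\ \frac{\delta}{2^{13}} .
\]
By~\eqref{eq:product}, the number of used edges in $F_i$ is at least $2^{-33}\delta^2q^2\ge2^{-35}C^2r\log r$. For large $C$ this is at least $10^6r\log r$.
\end{proof}

It remains to color this placement. Since there is no rainbow $T$, Hall's theorem gives a nonempty set $E$ of used edges on which fewer than $|E|$ colors occur. Let $J$ be the set of colors that occur on no edge of $E$. Then $|J|\ge h-|E|+1$.

Suppose first that $|E|\le h/100$. Then every edge of $E$ is thin. The only thin edges used are the $p$ edges of $H[R]$ on blocked pairs, so $|E|\le p$. But each of these edges has at least $p$ colors by Lemma~\ref{lem:complete}(ii), a contradiction.

Hence $|E|>h/100$. No two distinct vertices of $X\cup R$ form an empty pair, so Claim~\ref{cla:sample}(c) gives
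\[
|E|\,|J|\le2h\cdot2100\,r\log r,\qquad\text{and therefore}\qquad|J|<10^6r\log r .
\]
A color in $J$ occurs on at most $h-|E|<|J|$ used edges. This contradicts Claim~\ref{cla:place} and completes the proof.
\end{proof}

\section{Sparse colors and exact bounds}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\ell=\lfloor\log_2r\rfloor-3$ and $m=\lfloor n/\sqrt{8\ell r}\rfloor$. Choose disjoint $m$-sets $W_k^0$ and $W_k^1$ for $1\le k\le\ell$. Their union $W$ has at most $n/2$ vertices. Let $K$ be the complete directed graph on $V$ with all edges inside each set $W_k^0\cup W_k^1$ removed.

For each $\sigma\in\{0,1\}^\ell$, let one color consist of all edges, in both directions, between $X_\sigma=\bigcup_kW_k^{\sigma_k}$ and $V\setminus W$. This accounts for $2^\ell\le r/8$ colors. Let all the other colors be equal to $K$.

A tournament in $K$ has at most one vertex in each $W_k^0\cup W_k^1$, so it is disjoint from some $X_\sigma$. The corresponding color occurs on none of its edges. Since a rainbow tournament on $r$ vertices needs all $h$ colors, none exists.

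For large $r$, every color has at least $\ell mn\ge\frac13\sqrt{(\log r)/r}\,n^2$ edges. Finally,
\[
hn^2-\sum_{i=1}^he(G_i)\le2^\ell n^2+h(4\ell m^2+n)\le\Big(\frac r8+\frac r4\Big)n^2+hn<\frac r2n^2\le h\tau(n),
\]
which is the required bound on the sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For large $r$ we have $2t_{r-1}(n)\ge n^2/2\ge\delta n^2$, so (a) follows from Theorem~\ref{thm:main}. Doubling all edges gives (b).

For (c), split the colors into $\binom r2$ pairs. For each pair $(i,i')$, form the directed graph of all $uv$ with $uv\in E(G_i)$ and $vu\in E(G_{i'})$. It has at least $e(G_i)+e(G_{i'})-n(n-1)>2t_{r-1}(n)$ edges. By (a), these directed graphs contain a rainbow tournament on $r$ vertices. Together with its reverse, it forms a rainbow complete directed graph in the original colors.

To see that the bounds are sharp, take all colors equal. In (a) use the doubled Tur\'an graph, in (b) the Tur\'an graph, and in (c) the doubled Tur\'an graph with a tournament added inside each part.

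For the last statement, replace every vertex by an independent set of $r^5$ copies. This preserves the strict density inequalities, so (a) or (b) applies to the new sequence. A tournament or a clique uses at most one copy of each vertex, so it gives a rainbow copy in the original sequence.
\end{proof}

\end{document}
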